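\documentclass[aps,amsmath,amssymb]{revtex4}

\begin{document}

\title{Geodetic precession and strong gravitational lensing in dynamical Chern-Simons gravity at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the slowly rotating black hole of dynamical Chern-Simons gravity through second order in the spin $a$, exactly in the coupling $\xi$, and obtain its orbital period, geodetic precession angle and strong lensing coefficients. The usual small-coupling series has a finite radius of convergence in $\zeta=\xi/(2M)^4$, lying between $0.36$ and $0.42$. We replace it by a series of explicit polynomials which converges for every $\xi\geq0$. The quadrupole moment changes sign as $\xi$ grows and tends to $-3/5$ of the Kerr value. On every circular orbit, the terms linear in $a$ in the period and in the precession angle also change sign, and they are not monotonic in $\xi$. In contrast, the spin-induced displacement of the relativistic images decreases strictly with $\xi$, never reverses, and falls off as $\xi^{-1/2}$.
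\end{abstract}

\maketitle

\section{Introduction}

Dynamical Chern-Simons gravity extends general relativity by coupling a pseudoscalar field to the Pontryagin density \cite{Jackiw,Alexander}. This density vanishes in spherical symmetry, so the theory has to be tested with rotating objects. Yunes and Pretorius \cite{Yunes} and Konno \textit{et al.} \cite{Konno} found the black hole solution at first order in the spin $a$ and the coupling $\xi$. Chen and Jing \cite{Chen} used it to calculate the orbital period, the geodetic precession and the strong lensing coefficients. They found that on a prograde orbit the period falls and the precession angle grows with $\xi$. Their formulas also contain terms in $a^2\xi$ and $a^2\xi^2$, but that metric is not accurate enough to determine them.

Later work has followed two directions. The first keeps only the term linear in $\xi$ and raises the order in the spin. Yagi, Yunes and Tanaka \cite{Yagi} obtained the second order and the leading correction to the quadrupole moment. Higher orders were given in \cite{Maselli,Cano}, and spectral solutions now cover rapid rotation \cite{Lam,Fernandes}. Such metrics have been applied to photon rings \cite{Deich} and periodic orbits \cite{Lin}.

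The second direction keeps $\xi$ finite, and for black holes it has relied on numerical integration. Ali-Ha\"{\i}moud and Chen \cite{Ali}, whose work is the closest to ours, derived the equations linear in $a$ for arbitrary $\xi$. They solved them numerically and discovered that frame dragging is screened near the horizon. The next order in the spin was left open. Delsate, Herdeiro and Radu \cite{Delsate} constructed numerical solutions with finite spin over a limited range of couplings, and the weakly coupled part of this family has recently been fitted by continued fractions \cite{Murodov}.

Our aim is to obtain the precession and the lensing analytically through order $a^2$ with no expansion in $\xi$. To our knowledge, neither the metric nor its quadrupole moment has been given at this accuracy. Throughout, the expansion in $a$ is the usual formal one at fixed $\xi$.

In Sec.~II we construct the black hole and calculate its quadrupole moment. Sec.~III treats the orbital period and the geodetic precession. Sec.~IV treats the deflection of light and the relativistic images. A summary closes the paper.

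\section{Slowly rotating black hole at arbitrary Chern-Simons coupling}

We set $G=c=1$ and $\kappa=1/16\pi$, and start from the action
\begin{equation}
S=\int d^4x\sqrt{-g}\Big[\kappa R+\frac{\alpha}{4}\vartheta\,{}^*\!RR-\frac{\beta}{2}(\nabla\vartheta)^2\Big].
\end{equation}
With $\Psi=\alpha\vartheta/\kappa$ and $\xi=\alpha^2/(\beta\kappa)>0$, the field equations are \cite{Yunes}
\begin{equation}
G_{\mu\nu}+C_{\mu\nu}=\frac{1}{2\xi}\Big[\nabla_\mu\Psi\nabla_\nu\Psi-\frac12g_{\mu\nu}(\nabla\Psi)^2\Big],\qquad
\Box\Psi=-\frac{\xi}{4}\,{}^*\!RR,\label{field}
\end{equation}
where $C^{\mu\nu}=\nabla_\rho\big(\nabla_\sigma\Psi\,{}^*\!R^{\sigma(\mu\nu)\rho}\big)$, with the dual taken on the first pair of indices. They are invariant under $(t,\Psi)\to(-t,-\Psi)$. Following Hartle \cite{Hartle}, we therefore write
\begin{align}
ds^2&=-f(1+2h)dt^2+\frac{1+2\mu}{f}dr^2+r^2(1+2k)\big[d\theta^2+\sin^2\theta\,(d\phi-\omega dt)^2\big],\label{metric}\\
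h&=a^2(h_0+h_2P_2),\quad \mu=a^2(\mu_0+\mu_2P_2),\quad k=a^2k_2P_2,\quad \Psi=a\psi\cos\theta,\nonumber
\end{align}
up to $O(a^3)$. Here $f=1-2M/r$, $P_2=P_2(\cos\theta)$, $\omega=O(a)$, and the unknown functions depend only on $r$. The mass and angular momentum at infinity are $M$ and $Ma$. We also use
\begin{equation}
\Delta=r^2f,\qquad U=\frac{\psi}{r},\qquad w=1-U,\qquad y=\frac{2M}{r},\qquad \zeta=\frac{\xi}{(2M)^4},\qquad\lambda=18\zeta .
\end{equation}
A prime denotes a radial derivative.

\subsection{First order in the spin}

At first order the field equations reduce to Eqs.~(29) and (30) of Ref.~\cite{Ali}. In our variables these read
\begin{equation}
\omega'=-\frac{6Ma}{r^4}\,w,\qquad (\Delta\psi')'-2\psi=-\frac{72\xi M^2}{r^5}\,w.\label{first}
\end{equation}
The first equation gives
\begin{equation}
\omega=\frac{2Ma}{r^3}\,\bar w,\qquad \bar w(y)=\frac{3}{y^3}\int_0^yw(x)\,x^2dx,\label{omega}
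\end{equation}
so the Kerr solution corresponds to $w=\bar w=1$. The second becomes
\begin{equation}
LU=\lambda y^2(1-U),\qquad L=-\frac{d}{dy}\,\frac{1-y}{y^2}\,\frac{d}{dy}+\frac{1}{y^3},\label{master}
\end{equation}
with $U(0)=0$ and $U$ regular at the horizon $y=1$.

The operator $L$ annihilates $2-y$ and
\begin{equation}
\gamma(y)=-(2-y)\ln(1-y)-2y=\sum_{n\geq3}\gamma_ny^n,\qquad\gamma_n=\frac{n-2}{n(n-1)}.
\end{equation}
Hence the solution of $L\varphi=y^2g$ with our boundary conditions is
\begin{equation}
\varphi=Kg=\int_0^1\gamma\big(\min(x,y)\big)\big[2-\max(x,y)\big]\,g(x)\,x^2dx .
\end{equation}
The kernel is symmetric, positive and at most $2\gamma(x)$. Thus $K$ is compact and self-adjoint on $L^2(y^2dy)$, and it maps this space boundedly into the bounded functions. It is a positive operator because
\[
\langle g,Kg\rangle=\int_0^1\Big[\frac{1-y}{y^2}\varphi_y^2+\frac{\varphi^2}{y^3}\Big]dy .
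\]
For every $\lambda\geq0$, Eq.~(\ref{master}) therefore has exactly one solution, $w=(1+\lambda K)^{-1}1$. Both endpoints are regular singular points, and the boundary conditions make $U$ analytic there. Near infinity $U=d\,y^3+O(y^4)$, where
\begin{equation}
d=\frac{\lambda}{6}\int_0^1(2-y)\,w\,y^2dy
\end{equation}
measures the scalar dipole.

From $Ly^n=(n-1)^2y^{n-3}-n(n-3)y^{n-4}$ we see that $K$ maps polynomials to polynomials:
\begin{equation}
Ky^m=\frac{m+5}{(m+3)(m+4)}\sum_{n=3}^{m+5}\gamma_ny^n.\label{Kpoly}
\end{equation}
The small-coupling series is $U=\lambda U_1-\lambda^2U_2+\cdots$ with $U_n=K^n1$. Its first terms are
\begin{equation}
U_1=\frac{5}{72}\Big(y^3+y^4+\frac{9}{10}y^5\Big),\qquad
U_2=\frac{5}{72}\Big(\frac{10}{21}\sum_{n=3}^8\gamma_ny^n+\frac{y^9}{36}+\frac{y^{10}}{90}\Big),\label{U12}
\end{equation}
and $U_1$ is the solution of Refs.~\cite{Yunes,Konno}.

Since the kernel is positive, the largest eigenvalue $\|K\|$ has a positive eigenfunction. At every $y>0$ the nearest singularity of $U$ is then a pole at $\lambda=-1/\|K\|$. The Rayleigh and Collatz bounds give
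\begin{equation}
0.134<\frac{\langle U_1,U_2\rangle}{\langle U_1,U_1\rangle}\leq\|K\|\leq\max_y\frac{U_2}{U_1}=\frac{U_2(1)}{U_1(1)}<0.152 .
\end{equation}
The maximum is at $y=1$ because $U_2-\frac{5}{63}U_1$ is a positive combination of $y^6,\dots,y^{10}$. The radius of convergence in $\zeta$ thus obeys
\begin{equation}
0.36<\zeta_*<0.42.\label{radius}
\end{equation}

An Euler transformation removes this restriction. Let $\tau=5\zeta/(2+5\zeta)$ and $E=1-\frac{36}{5}K$. Then $\|E\|\leq1$ and $1+\lambda K=(1-\tau E)/(1-\tau)$, so that
\begin{equation}
w=(1-\tau)\sum_{n=0}^\infty\tau^nw_n(y),\qquad w_0=1,\qquad w_{n+1}=w_n-\frac{36}{5}Kw_n.\label{series}
\end{equation}
Each $w_n$ is a polynomial of degree $5n$ with rational coefficients, given by Eq.~(\ref{Kpoly}). The $w_n$ are bounded in $L^2(y^2dy)$, so $\max|w_n|$ grows at most linearly in $n$. The series (\ref{series}) therefore converges uniformly outside the horizon for every $\xi\geq0$.

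To find the properties of $w$ we use the maximum principle. Suppose that $\varphi$ is regular at $y=1$, that $\varphi(y_0)\geq0$, and that $(L+\lambda y^2)\varphi\geq0$ on $(y_0,1]$. Then $\varphi\geq0$ there. Indeed, $(L+\lambda y^2)\varphi$ would be negative at a negative minimum. This includes a minimum at $y=1$, where the expression equals $\varphi_y+(1+\lambda)\varphi$. If the differential inequality is strict, the same argument gives $\varphi>0$.

The operator $L+\lambda y^2$ sends $U$, $w$ and $\partial_\lambda U$ to $\lambda y^2$, $y^{-3}$ and $y^2w$, respectively. This proves the first two of the relations
\begin{equation}
0<w<1,\qquad \partial_\xi w<0,\qquad w_y\leq0\qquad(0<y\leq1).\label{mono}
\end{equation}
For the third, put $j=(1-y)w_y/y^2$. It is negative near $y=0$ and satisfies
\[
j_y=(y^{-3}+\lambda y^2)\big[w-(1+\lambda y^5)^{-1}\big].
\]
On a maximal interval where $w_y>0$, the bracket would be increasing. Then $j$ could not rise from zero and return to zero, as it must on such an interval.

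We shall also need bounds on $U$. Since $\lambda U_1\leq29\zeta/8$, the maximum principle gives $U\geq\lambda U_1/(1+29\zeta/8)$. Inserting this repeatedly in $U=\lambda U_1-\lambda KU$, we obtain
\begin{equation}
\lambda U_1-\lambda^2U_2+\frac{\lambda^3U_3}{1+29\zeta/8}\ \leq\ U\ \leq\ \lambda U_1-\frac{\lambda^2U_2}{1+29\zeta/8}.\label{bounds}
\end{equation}

Now consider strong coupling. Let $\epsilon=(2\zeta)^{-1/6}\leq1/2$, $s=(y/\epsilon)^3$ and $\mathcal D=y^3(L+\lambda y^2)$. Then $\mathcal Dw=1$ and
\begin{equation}
\mathcal Dg(s)=\frac{9s^2}{y}\big[g-(1-y)g_{ss}\big]+3sg_s+g .
\end{equation}
In particular, $\mathcal De^{-s}=(1-3s+9s^2)e^{-s}$. This is positive and differs from $1$ by at most a constant times $\min(s,1)$.

The function $g=s/(1+s^{1/3})^3$ is increasing and has $g_{ss}=-\frac43s^{-2/3}(1+s^{1/3})^{-5}$. Treating $s\leq1$ (where $y\leq1/2$) and $s\geq1$ separately, we find
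\[
\mathcal D(\epsilon g)\geq9s^{5/3}\big[g+(1-y)|g_{ss}|\big]\geq\tfrac{3}{16}\min(s,1).
\]
The maximum principle now gives, with $C$ independent of $y$ and $\xi$,
\begin{equation}
|w-e^{-s}|\leq C\epsilon\min(s,1).\label{outer}
\end{equation}
The same exponential appears outside a nonrelativistic star at large coupling \cite{Ali}.

For $s\geq3$ we also have $\mathcal D(\lambda y^5)^{-1}=1-(40-36y)/(9s^2)>1/2$. Hence
\[
w\leq e^{3-s}+\frac{2}{\lambda y^5}\leq e^{3-s}+\frac{2}{9s^2}\qquad(s\geq3).
\]
This permits dominated convergence in $s\bar w=\int_0^sw\,ds$. At fixed $r$ and $\xi\to\infty$ we conclude that
\begin{equation}
w=O(\zeta^{-1}),\qquad \bar w\simeq\frac{1}{\sqrt{2\zeta}\,y^3},\qquad\omega\simeq\frac{a}{\sqrt{2\xi}}.\label{inner}
\end{equation}
The inertial frames near the black hole thus rotate rigidly.

\subsection{Second order in the spin}

At second order the unknowns $h$, $\mu$ and $k$ enter only through the linearized Einstein tensor, because $\Psi$ vanishes at zeroth order. The problem can therefore be solved by quadratures for any $\xi$. All terms are proportional to $a^2$, so we put $a=1$ for the rest of this section. We define
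\begin{equation}
N=\sqrt f,\qquad z=\frac{\omega'}{2}=-\frac{3Mw}{r^4},\qquad Y=rz'+3z,\qquad\sigma=rz\sin\theta .
\end{equation}
In the frame $e^0=Ndt$, $e^1=dr/N$, $e^2=rd\theta$, $e^3=r\sin\theta(d\phi-\omega dt)$, the connection forms are
\begin{equation}
\Gamma^0{}_1=N'e^0+\sigma e^3,\quad\Gamma^0{}_3=\sigma e^1,\quad\Gamma^2{}_1=\frac Nre^2,\quad\Gamma^3{}_1=\frac Nre^3-\sigma e^0,\quad\Gamma^3{}_2=\frac{\cot\theta}{r}e^3 .\label{conn}
\end{equation}
The curvature components linear in the spin are
\[
R^0{}_{113}=NY\sin\theta\equiv b_1,\quad R^0{}_{223}=Nz\sin\theta\equiv b_2,\quad \tfrac12R^0{}_{123}=R^0{}_{213}=-R^0{}_{312}=z\cos\theta\equiv b_3 .
\]
The terms quadratic in $\sigma$ contribute $\sigma^2\,\mathrm{diag}(-1,1,-1,-3)$ to $G^{ab}$.

Let $\mathcal R^{bc}$ be the curvature two-form, and define $S^{abc}$ by $e^a\wedge d\Psi\wedge\mathcal R^{bc}=S^{abc}\,e^0\wedge e^1\wedge e^2\wedge e^3$. Then $C^{ab}=\nabla_cS^{(ab)c}$. With $b_0=M/r^3$, $v_1=N\psi'\cos\theta$ and $v_2=-U\sin\theta$, the vectors $S^{bc}=S^{abc}e_a$ are
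\begin{align}
S^{01}&=(2b_3v_1-b_1v_2)e_0-2b_0v_2e_3,& S^{12}&=b_3(v_2e_1-v_1e_2),\nonumber\\
S^{02}&=(b_2v_1-b_3v_2)e_0-b_0v_1e_3,& S^{13}&=b_0v_2e_0+(b_1v_2-b_3v_1)e_3,\nonumber\\
S^{03}&=b_0(v_1e_2-v_2e_1),& S^{23}&=2b_0v_1e_0+(2b_3v_2-b_2v_1)e_3 .
\end{align}
Taking the divergence with Eq.~(\ref{conn}) gives $C^{03}=3NMU'\sin\theta/r^3$. This reproduces the first of Eqs.~(\ref{first}) and confirms the choice of orientation. The second-order components are
\begin{align}
C^{00}&=\frac{N}{r^2}\big[r^2N(2z\psi'\cos^2\theta+YU\sin^2\theta)\big]'+\frac{2z}{r}(f\psi'+U)P_2+\frac{3M}{r^2}zU\sin^2\theta,\nonumber\\
C^{11}&=\frac{r-3M}{r^2}(2z\psi'\cos^2\theta+YU\sin^2\theta)-\frac{2zU}{r}P_2-\frac{3M}{r^2}zU\sin^2\theta,\nonumber\\
C^{12}&=\frac Nr\big[2z\psi'+(Y-z)U\big]\sin\theta\cos\theta,\nonumber\\
C^{22}-C^{33}&=\frac1r\Big[z(f\psi'+2U)-\frac{6M}{r}zU-(rfYU)'\Big]\sin^2\theta .
\end{align}
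The linearized Einstein tensor has the components
\begin{align}
\delta G^{11}&=\frac{2f}{r}h'+\frac{2(r-M)}{r^2}k'+\frac{(\partial_\theta^2+\cot\theta\,\partial_\theta)(h+k)+2k-2\mu}{r^2},\nonumber\\
\delta G^{12}&=\frac Nr\,\partial_\theta\Big[\frac{(r-3M)h+(r-M)\mu}{\Delta}-h'-k'\Big],\nonumber\\
\delta G^{22}-\delta G^{33}&=-\frac{1}{r^2}(\partial_\theta^2-\cot\theta\,\partial_\theta)(h+\mu),
\end{align}
and the monopole part of $\delta G^{00}$ is $2(rf\mu_0)'/r^2$.

It is enough to solve these components of Eq.~(\ref{field}). Since the scalar equation holds, the residual $X^{ab}$ of the metric equation is conserved. Conservation then reduces to $\partial_\theta X^{22}=0$ and $rf'X^{00}=4fX^{22}$. Thus the remaining components vanish together with the monopole part of $X^{00}$.

For the monopole, set $\mu_0=m/(rf)$, $h_0=\nu-\mu_0$ and $\chi=Uw$. Using $z\psi'+YU=-3M\chi'/r^3$, the $00$ equation and its sum with the $11$ equation become
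\begin{equation}
m'=\frac{r^4z^2}{3}+\frac{\Delta\psi'^2+2\psi^2}{24\xi}+MN\Big(\frac{N\chi'}{r}\Big)'-MzU,\qquad
\nu'=\frac{r\psi'^2}{12\xi}+\frac{M\chi''}{r^2}.
\end{equation}
Eq.~(\ref{first}) makes the first right-hand side a total derivative. The solutions vanishing at infinity are
\begin{equation}
m=-\frac{M\omega}{2}+\frac{\Delta\psi\psi'}{24\xi}+\frac{Mf\chi'}{r}-\frac{M^2\chi}{r^3},\qquad
\nu=-\int_r^\infty\Big(\frac{r\psi'^2}{12\xi}+\frac{M\chi''}{r^2}\Big)dr.\label{l0}
\end{equation}
The pole of $\mu_0$ only expresses the shift of the horizon to $r=2M+2m(2M)$.

For the quadrupole, set $V=h_2+k_2$. The $22-33$, $12$ and $11$ equations are, in turn,
\begin{equation}
\mu_2=\Pi-h_2,\qquad \Delta V'+2Mh_2=\mathcal A,\qquad (r-M)V'-Mh_2'-2V=\mathcal B.\label{l2eq}
\end{equation}
Here $\mathcal A=\Delta\mathcal S+(r-M)\Pi$ and $\mathcal B=\Pi+\mathcal P/2$, with
\begin{align}
\Pi&=\frac23r^4z^2-\frac{\psi^2}{6\xi}+\frac13\big[2(r-3M)zU+rfz\psi'-r(rfYU)'\big],\nonumber\\
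\mathcal S&=-\frac{\psi\psi'}{6\xi}-\frac13\big[2z\psi'+(Y-z)U\big],\nonumber\\
\mathcal P&=\frac23r^4z^2+\frac{\Delta\psi'^2+\psi^2}{6\xi}+2(r-M)zU-\frac23(r-3M)(2z\psi'-YU).\label{sources}
\end{align}
By Eq.~(\ref{l2eq}), the combination $\mathcal W=\Delta[2M(r-M)h_2+\Delta V]$ obeys
\begin{equation}
\mathcal W'=(3\Delta+2M^2)\mathcal A-2(r-M)\Delta\mathcal B\equiv\mathcal J.
\end{equation}
Regularity at the horizon and asymptotic flatness fix the two integration constants:
\begin{equation}
\mathcal W=\int_{2M}^r\mathcal J\,dr,\qquad
V=(r-M)\int_r^\infty\frac{\mathcal W-(r-M)\Delta\mathcal A}{(r-M)^2\Delta^2}\,dr,\qquad
h_2=\frac{\mathcal A-\Delta V'}{2M}.\label{l2}
\end{equation}
The numerator in $V$ has derivative $-(r-M)\Delta(2\mathcal B+\mathcal A')$, so it has a double zero at $r=2M$. Hence $V$ and $h_2$ are regular there. Moreover $h_2(2M)=\mu_2(2M)$, as a regular horizon requires. We show below that $\mathcal W(\infty)$ is finite, which gives $V=O(r^{-4})$ and $h_2=O(r^{-3})$.

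Eqs.~(\ref{omega}), (\ref{series}), (\ref{l0}) and (\ref{l2}) give the black hole through order $a^2$ for every coupling.

\subsection{Quadrupole moment}

We write the quadrupole moment as $Q=-qMa^2$, so that $h_2\simeq qM/r^3$ and $q=1$ for Kerr. Put $M=1$ for the moment. Substituting Eq.~(\ref{sources}) in $\mathcal J$ and using Eq.~(\ref{first}) for $(\Delta\psi')'$, we obtain $\mathcal J=-\mathcal I-\mathcal E'$, where
\begin{align}
\mathcal I&=\frac{-12(r-1)+(36r^2-48r)U-(18r^2-36r+12)U^2}{r^4}+\frac{(r-1)\psi^2}{3\xi},\nonumber\\
\mathcal E&=(r-1)\Delta\Big[\frac{\Delta\psi\psi'}{6\xi}+\frac{\Delta+2}{3}YU\Big]
+\frac{(r-2)U}{r^3}\big[(r^3+r^2-6r+2)U-(r^3+7r^2-12r+2)\big].
\end{align}
The function $\mathcal E$ vanishes at the horizon. At infinity $\psi\simeq8d/r^2$, so $\mathcal E\to-4d^2/(3\zeta)$ and $r^3\mathcal A\to6+2d^2/(3\zeta)$. In particular $\mathcal W(\infty)$ is finite.

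The second of Eqs.~(\ref{l2eq}) gives $4\lim r^4V=2q-\lim r^3\mathcal A$. Therefore $\mathcal W(\infty)=\frac52q-\frac14\lim r^3\mathcal A$. Equating this to $-\int_2^\infty\mathcal I\,dr-\mathcal E(\infty)$ and returning to the variable $y$, we find
\begin{equation}
q=1+\frac{3d^2}{5\zeta}-\frac25\int_0^1\Big[(18-12y)U-\Big(9-9y+\frac32y^2\Big)U^2+\frac{(2-y)U^2}{6\zeta y^5}\Big]dy.\label{q}
\end{equation}

For weak coupling, Eq.~(\ref{U12}) gives
\begin{equation}
q=1-\frac{201}{112}\zeta+q_2\zeta^2+O(\zeta^3),\qquad q_2\approx5.00 .
\end{equation}
The linear term equals $-\frac{201}{1792}\xi/M^4$, which agrees with the metric of Ref.~\cite{Yagi}. Eqs.~(\ref{omega}) and (\ref{l0}) also reproduce the relative corrections found there to the horizon angular velocity and area, namely $-\frac{709}{7168}\xi/M^4$ and $-\frac{915}{28672}\xi a^2/M^6$.

For strong coupling we apply Eq.~(\ref{outer}) to each term of Eq.~(\ref{q}). First, $d=\sqrt{2\zeta}\,[1+O(\epsilon)]$, so the dipole term is $6/5+O(\epsilon)$. Next, $\int_0^1w\,dy=O(\epsilon)$, so the first two terms of the integral give $12-5+O(\epsilon)$. Finally, $U=O(\min(s,1))$, so the last term is $O(\epsilon^{-4}/\zeta)=O(\epsilon^2)$. Thus
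\begin{equation}
q=1+\frac65-\frac{14}{5}+O(\epsilon)=-\frac35+O(\zeta^{-1/6}).\label{qinf}
\end{equation}
By continuity, the quadrupole moment vanishes at some finite coupling. At strong coupling the distant field is that of a prolate body, with $Q\to\frac35Ma^2$.

\section{Geodetic precession at arbitrary Chern-Simons coupling}

On the equatorial plane we use the circumferential radius $R=r(1+k)$, which has an invariant meaning at order $a^2$. The metric (\ref{metric}) becomes
\begin{align}
ds^2&=-Fdt^2+\frac{dR^2}{H}+R^2(d\phi-\omega dt)^2,\label{eq}\\
F&=f+2fh-Rf'k,\qquad H=f-2f\mu+2f(Rk)'-Rf'k .\nonumber
\end{align}
All functions are evaluated at $r=R$ and $P_2=-1/2$, and the factors of $a$ are restored. Prograde motion corresponds to $a>0$.

A circular geodesic with angular velocity $\Omega$ satisfies $\partial_R[F-R^2(\Omega-\omega)^2]=0$ at fixed $\Omega$. Its period is therefore
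\begin{equation}
T=\frac{2\pi}{\Omega},\qquad \Omega=\Sigma+\omega+\frac{R\omega'}{2},\qquad \Sigma=\sqrt{\frac{F'}{2R}+\frac{R^2\omega'^2}{4}}.\label{T}
\end{equation}

For the gyroscope we use the method of Rindler and Perlick \cite{Rindler}. A parallel-transported spin turns relative to the radial direction at a proper rate $\varpi$ equal to the vorticity of $\partial_t+\Omega\partial_\phi$. In the coordinate $\tilde\phi=\phi-\Omega t$, the orbit has $\partial_Rg_{tt}=0$, $\partial_Rg_{t\tilde\phi}=2R\Sigma$ and $g^{\tilde\phi\tilde\phi}=-g_{tt}/(FR^2)$. Hence
\begin{equation}
\varpi^2=\frac{g^{RR}g^{\tilde\phi\tilde\phi}(\partial_Rg_{t\tilde\phi})^2}{-4g_{tt}}=\frac HF\,\Sigma^2 .
\end{equation}
One revolution takes the proper time $T\sqrt{-g_{tt}}$, so the precession angle per revolution is
\begin{equation}
\Delta\Theta=2\pi\bigg\{1-\frac{\Sigma}{\Omega}\sqrt{H\Big[1-\frac{R^2(\Omega-\omega)^2}{F}\Big]}\bigg\}.\label{Theta}
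\end{equation}
With the solution of Sec.~II, Eqs.~(\ref{T}) and (\ref{Theta}) hold through order $a^2$ for all $\xi$ and all $R>3M$.

Let $\Omega_0=\sqrt{M/R^3}$ and $N_0=\sqrt{1-3M/R}$. The terms linear in the spin are
\begin{align}
T&=\frac{2\pi}{\Omega_0}+2\pi a\,\mathcal T+O(a^2),&\mathcal T&=3w-2\bar w,\nonumber\\
\Delta\Theta&=2\pi(1-N_0)-\frac{2\pi a\Omega_0}{N_0}\,\mathcal G+O(a^2),&\mathcal G&=3fw-2N_0^2\bar w .\label{lin}
\end{align}
Both $\mathcal T$ and $\mathcal G$ equal $1$ for Kerr. For small $\xi$ and large $R$ both reduce to $1-5\xi/(4MR^3)$, which is the result of Ref.~\cite{Chen}.

Since $w_y\leq0$, we have $w\leq\bar w$. Together with $3f-2N_0^2=1$, this gives $\mathcal T\leq w<1$ and $\mathcal G\leq w<1$. At this order, and for every $\xi>0$, a prograde orbit thus has a shorter period and a larger precession angle than in Kerr.

The dependence on $\xi$ is nevertheless not monotonic. At fixed $R>3M$ and large $\xi$, Eq.~(\ref{inner}) gives
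\begin{equation}
\mathcal T\simeq-\frac{R^3}{M\sqrt{2\xi}},\qquad\mathcal G\simeq-\frac{R^2(R-3M)}{M\sqrt{2\xi}} .
\end{equation}
Each function starts at $1$, crosses zero, attains a negative minimum and approaches zero from below. The monotonic trends of Ref.~\cite{Chen} therefore fail at sufficiently large coupling on every circular orbit.

In particular, the prograde period minus the retrograde period is $4\pi|a|\mathcal T+O(a^3)$, so the gravitomagnetic clock effect \cite{Cohen} is reversed. The place of the reversal follows from Eq.~(\ref{outer}). At fixed $s$, both $\mathcal T$ and $\mathcal G$ tend to $3e^{-s}-2(1-e^{-s})/s$. This changes sign only at the positive root $s_0\approx0.763$ of $e^s=1+3s/2$. For strong coupling the reversal thus occurs at
\begin{equation}
R\simeq s_0^{-1/3}(8\xi M^2)^{1/6}\approx1.55\,(\xi M^2)^{1/6}.
\end{equation}

Far from the black hole the leading Chern-Simons effect comes from the quadrupole moment, as noted for small $\xi$ in Ref.~\cite{Yagi}. There $F=f-qMa^2/R^3$ and $H=f-3qMa^2/R^3$, up to $O(R^{-4})$. At leading order in $1/R$, the terms of order $a^2$ in Eqs.~(\ref{T}) and (\ref{Theta}) are
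\begin{equation}
T^{(2)}=-\frac{3\pi q\,a^2}{2\Omega_0R^2},\qquad\Delta\Theta^{(2)}=\frac{\pi Ma^2}{2R^3}\,(9q-4).
\end{equation}
By Eq.~(\ref{qinf}) these terms also change sign. The factor $9q-4$ goes from $5$ in Kerr to $-47/5$ at strong coupling.

\section{Deflection angle at arbitrary Chern-Simons coupling}

\subsection{Formulas in the strong field limit}

We now set $2M=1$, write $\hat a=a/2M$, and use $y=1/R$. Consider an equatorial photon with impact parameter $u=1/\eta$. Its conserved energy and angular momentum in the metric (\ref{eq}) give the deflection angle
\begin{equation}
\alpha(u)=2\int_0^{y_0}\frac{n\,dy}{\sqrt\Phi}-\pi,\qquad
\Phi=(\eta-\omega)^2-y^2F,\qquad n=\sqrt{\frac FH}\Big[1+\frac{\omega(\eta-\omega)}{y^2F}\Big],
\end{equation}
where $y_0$ is the first zero of $\Phi$. The circular photon orbit $y_c$ is the point where $\omega+y\sqrt F$ is largest, and the maximum value is $\eta_c=1/u_{ps}$.

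For $\hat a=0$ the maximum lies at $y=2/3$, with value $\eta_0=2/(3\sqrt3)$ and second derivative $-1/\eta_0$. At this point $\omega=\frac{8}{27}\hat a\bar w$, $\omega_y=\frac43\hat aw$ and $(F-f)/(2f)=h-k$. Perturbing the maximum gives
\[
y_c=\tfrac23+\eta_0\omega_y+O(\hat a^2),\qquad \eta_c=\eta_0+\omega+\eta_0\big(\tfrac12\omega_y^2+h-k\big)+O(\hat a^3).
\]
The radius $x_{ps}=1/y_c$ and the minimum impact parameter are then
\begin{align}
x_{ps}&=\frac32-\frac{2\sqrt3}{3}\hat a\,w+O(\hat a^2),\label{xps}\\
u_{ps}&=\frac{3\sqrt3}{2}-2\hat a\,\bar w+\frac{3\sqrt3}{2}\hat a^2\Big(\frac{16}{27}\bar w^2-\frac89w^2-h_0+h_2-\frac V2\Big)+O(\hat a^3).\label{ups}
\end{align}
Here and below, $w$, $\bar w$, $w_y$, $h_0$, $h_2$ and $V$ are evaluated at $y=2/3$.

We separate the divergent part of the deflection angle by Bozza's method \cite{Bozza}. Let $c^2=\Phi_{yy}/2$ at $(y_c,\eta_c)$. Near the circular orbit,
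\[
\Phi\simeq c^2(y_c-y)^2-2\eta_c[\eta_c-\omega(y_c)]\,(u/u_{ps}-1).
\]
Integrating this quadratic form exactly and setting $\eta=\eta_c$ in the remainder, we obtain
\begin{align}
\alpha(u)&=-\bar a\ln\Big(\frac{u}{u_{ps}}-1\Big)+\bar b+o(1),\qquad\bar a=\frac{n(y_c)}{c},\nonumber\\
\bar b&=-\pi+\bar a\ln\frac{2c^2y_c^2}{\eta_c[\eta_c-\omega(y_c)]}+2\int_0^{y_c}\Big[\frac{n}{\sqrt\Phi}-\frac{\bar a}{y_c-y}\Big]_{\eta=\eta_c}dy.\label{ab}
\end{align}
With the metric of Sec.~II, these coefficients hold through order $\hat a^2$ for every $\xi$. At first order $n(y_c)=1+\omega/\eta_0$ and $c^2=1+\eta_0(3\omega_y-\omega_{yy})$, so
\begin{equation}
\bar a=1+\frac{4\sqrt3}{9}\hat a\Big(\bar w+\frac{w_y}{3}\Big)+O(\hat a^2).\label{abar}
\end{equation}

Eq.~(\ref{mono}) now fixes the behavior of the terms linear in the spin for all couplings. For prograde photons, $x_{ps}$ and $u_{ps}$ increase strictly with $\xi$. They approach the Schwarzschild values and never cross them. The coefficient $\bar a$ is always smaller than in Kerr. The inequalities are reversed for retrograde photons.

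At first order in $\zeta$ we have $w=1-\frac{62}{81}\zeta$, $\bar w=1-\frac{131}{378}\zeta$ and $w_y=-\frac{115}{27}\zeta$. Eqs.~(\ref{ups}) and (\ref{abar}) then reproduce the $\hat a\zeta$ terms of Ref.~\cite{Chen}. For $x_{ps}$ we find $\frac{124\sqrt3}{243}\hat a\zeta$, twice the value printed there.

The $\hat a^2\zeta$ term is changed substantially by the second-order metric. Our solution, like the metric of Ref.~\cite{Yagi}, gives $h_0-h_2+V/2\approx-\frac{2}{27}+1.013\,\zeta$. The $\hat a^2$ coefficient of $u_{ps}$ is therefore $-\frac{\sqrt3}{3}(1+0.28\,\zeta)$ to this order, whereas Ref.~\cite{Chen} has $-\frac{\sqrt3}{3}(1-5.20\,\zeta)$.

\subsection{Observables of the relativistic images}

For a lens at distance $D_{OL}$, the relativistic images accumulate at $\theta_\infty=u_{ps}/D_{OL}$. The outermost image is separated from this position by $\theta_\infty e^{(\bar b-2\pi)/\bar a}$ \cite{Bozza}. Both quantities follow from Eqs.~(\ref{ups}) and (\ref{ab}).

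The prograde and retrograde images lie on opposite sides of the lens. The midpoint of their two limiting positions is displaced by
\begin{equation}
\delta\theta=\frac{2|a|}{D_{OL}}\,\bar w+O(a^3),\qquad \bar w\simeq\frac{27}{8\sqrt{2\zeta}}\quad(\zeta\to\infty).
\end{equation}
The factor $\bar w$ decreases strictly from $1$ to $0$. If the mass, spin and distance are known, $\delta\theta$ therefore determines $\xi$ uniquely at this order. This is not true of $\mathcal T$ or $\mathcal G$ in Eq.~(\ref{lin}) once they are negative.

We can bound $\bar w$ by averaging Eq.~(\ref{bounds}) as in Eq.~(\ref{omega}). By Eq.~(\ref{Kpoly}), the averages of $\lambda U_1$, $\lambda^2U_2$ and $\lambda^3U_3$ are finite sums. To four figures they equal $\frac{131}{378}\zeta$ times $1$, $1.664\,\zeta$ and $3.806\,\zeta^2$, respectively. Table~\ref{tab} lists the resulting bounds for the couplings studied in Ref.~\cite{Chen}. At $\zeta=0.3$ the linear formula overestimates the Chern-Simons effect by more than $30\%$.

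\begin{table}[h]
\begin{tabular}{|c|c|c|c|}
\hline\hline
$\zeta$ & lower bound & upper bound & linear formula\\
\hline
0.1 & 0.0298 & 0.0305 & 0.0347\\
0.2 & 0.0523 & 0.0560 & 0.0693\\
0.3 & 0.0690 & 0.0792 & 0.1040\\
\hline\hline
\end{tabular}
\caption{Fractional reduction $1-\bar w$ of the image displacement relative to Kerr. The bounds follow from Eq.~(\ref{bounds}) and are rounded outward.}\label{tab}
\end{table}

Neutron star observations give $\xi^{1/4}\lesssim23$ km in our normalization \cite{Silva}. For the Galactic center this means $\zeta\lesssim10^{-23}$, so the effect there is negligible. The same bound still allows $\zeta>\zeta_*$ for black holes lighter than about $9M_\odot$. In that case the small-coupling series diverges and a finite-coupling solution is needed.

\section{Summary}

We have obtained the slowly rotating black hole of dynamical Chern-Simons gravity through order $a^2$ for every $\xi\geq0$. The first-order fields are given by the convergent series (\ref{series}), and the second-order metric by the quadratures (\ref{l0}) and (\ref{l2}). They determine the orbital period, the geodetic precession angle and the strong lensing coefficients to the same accuracy. The ordinary expansion in the coupling diverges beyond a value $\zeta_*$ between $0.36$ and $0.42$.

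Massive particles and photons respond differently to a growing coupling. The terms linear in the spin in the period and the precession angle change sign and then decay, while the displacement of the relativistic images decreases monotonically to zero. The quadrupole moment is not screened. It changes sign and tends to $-3/5$ of the Kerr value.

These results concern the first two orders of the spin expansion. We have not proved that this expansion converges, and we have not studied the stability of the solutions. We have also taken the action as given. If it is only the leading part of an effective theory, further operators may contribute beyond first order in $\xi$.

\end{document}
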